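# Splitting of $\mathbb Z_2^n$-supermanifolds beyond the smooth and Stein cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covolo, Grabowski and Poncin proved that every smooth $\mathbb Z_2^n$-supermanifold is split. We extend this theorem to a class of bases that includes compact complex manifolds. Every holomorphic $\mathbb Z_2^n$-supermanifold over a compact quotient $\Gamma\backslash G$ of a complex simple Lie group of rank at least two is split, with constant transition matrices. The rank condition is sharp. The main step is to prove that every holomorphic vector bundle on such a quotient is flat and has vanishing first cohomology.

## 1. Introduction

Let $M$ be a connected, Hausdorff, second countable manifold that is smooth, real-analytic or complex. Write $\mathcal O$ for its structure sheaf. Vector bundles are taken in the same category as $M$.

A *$\mathbb Z_2^n$-supermanifold over $M$* is a sheaf $\mathcal A$ of $\mathbb Z_2^n$-graded algebras, with an augmentation $\mathcal A\to\mathcal O$, that is locally isomorphic to $\mathcal O[[\xi^1,\dots,\xi^q]]$. The $\xi^a$ have nonzero degrees and satisfy
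$$\xi^a\xi^b=(-1)^{\langle\deg\xi^a,\deg\xi^b\rangle}\xi^b\xi^a .$$
Let $\mathcal J$ be the kernel of the augmentation. The supermanifold is *split* if $\mathcal A\cong\prod_{k\ge0}\odot^k(\mathcal J/\mathcal J^2)$, where $\odot$ is the graded symmetric product.

### Previous results

Gawędzki [Ga] and Batchelor [Ba] proved that smooth supermanifolds ($n=1$) are split. Covolo, Grabowski and Poncin [CGP] proved this for all $n$. Later extensions treat $\mathbb Z$-gradings [KS], more general gradings [Ji], certain $C^\infty$-superschemes [ORT] and group actions [Mas]. All of these concern the $C^\infty$ category.

In the holomorphic category there are obstructions to splitting [Gr]; see [CN] for a recent account. Over a Stein base they vanish by Cartan's Theorem B. Every compact Kähler manifold of dimension greater than one carries non-split supermanifolds [On]. Koszul's theorem [Ko] and its recent variant [CSV] split an individual supermanifold, provided it carries a suitable connection.

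To my knowledge, no non-Stein complex manifold was known over which all supermanifolds split, even for $n=1$.

### Results

**Theorem 1.** *Let $n\ge1$. Every $\mathbb Z_2^n$-supermanifold over $M$ is split in each of the following cases.*

* *(a) $M$ is a smooth, real-analytic or Stein manifold.*
* *(b) $M$ is the compact complex manifold $\Gamma\backslash G$, where $G$ is a simply connected complex simple Lie group of rank at least $2$ and $\Gamma$ is a discrete cocompact subgroup.*
* *(c) $M$ is a complex manifold with a proper holomorphic submersion onto a Stein manifold, whose fibres are as in (b).*

*In case (b) there is moreover an atlas with coordinate changes $x'=x'(x)$, $\xi'=\vartheta\xi$, where the matrices $\vartheta$ are constant and preserve degrees.*

Every such $G$ has discrete cocompact subgroups [Bo]. The smallest examples in (b) are quotients of $SL_3(\mathbb C)$ and have dimension $8$.

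Case (a) contains the theorem of [CGP] and follows from standard obstruction theory. The new content is in (b) and (c), which rest on the next theorem.

**Theorem 2.** *Let $M=\Gamma\backslash G$ be as in Theorem 1(b). Every holomorphic vector bundle $V$ on $M$ admits a flat holomorphic connection, and $H^1(M,V)=0$.*

Earlier work on these manifolds assumes the existence of a connection. Winkelmann [Wi] classified the flat bundles, and Biswas [Bi] showed that a bundle with a holomorphic connection has a flat one. Theorem 2 shows that there are no other bundles.

The last theorem describes the limits of Theorem 1.

**Theorem 3.** *Fix $n\ge 1$. Call $M$ a splitting base if every $\mathbb Z_2^n$-supermanifold over $M$ is split.*

1. *$M$ is a splitting base if and only if $H^1(M,V)=0$ for every vector bundle $V$.*
2. *No compact quotient $\Gamma\backslash SL_2(\mathbb C)$ is a splitting base. Neither is any compact Kähler manifold of positive dimension.*
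3. *Let $M$ be a complex manifold that has dimension at most $2$ or is a locally closed submanifold of some $\mathbb P^N$. Then $M$ is a splitting base if and only if it is Stein.*

### Results used

Besides textbook material, the proof of Theorem 2 uses the following four theorems. They are stated for a compact complex manifold $M$.

* **Nie–Zhang** [NZ, Theorem 1.1]. If $\omega$ is a Gauduchon metric and $V$ is semistable of degree $0$, then $V$ has Hermitian metrics $h_j$ with $\sup_M|\Lambda_\omega F_{h_j}|_{h_j}\to0$.
* **Uhlenbeck–Yau** [UY], [LT, Theorem 3.4.3]. Let $V$ be a Hermitian holomorphic bundle. If $\Pi\in W^{1,2}(\operatorname{End}V)$ satisfies $\Pi=\Pi^*=\Pi^2$ and $(1-\Pi)\bar\partial\Pi=0$, then $\Pi$ is almost everywhere the projection onto a coherent subsheaf of $V$.
* **Scheja** [Sc]. If $Z\subset M$ is analytic of codimension at least $3$ and $V$ is a vector bundle, then $H^1(M,V)\cong H^1(M\setminus Z,V)$.
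* **Margulis** [Mar, Ch. IX], restated in [St, Theorem 1]. For $\Gamma$ as in Theorem 1(b), $H^1(\Gamma,\tau)=0$ for every finite-dimensional real or complex representation $\tau$.

## 2. The cohomological criterion

We prove Theorem 3(1). The use of grading derivations goes back to Koszul [Ko].

An *Euler derivation* is a derivation $E$ of $\mathcal A$ of degree $0$ such that $(E-k)\mathcal J^k\subset\mathcal J^{k+1}$ for all $k\ge0$. A split supermanifold has one, namely $\sum\xi^a\partial_{\xi^a}$. In particular, Euler derivations always exist locally.

Conversely, let $E$ be a global Euler derivation. The operator $\prod_{k<N}(E-k)$ kills $\mathcal A/\mathcal J^N$. So this sheaf is the direct sum of the eigensheaves of $E$, and the $k$-th eigensheaf maps isomorphically onto $\mathcal J^k/\mathcal J^{k+1}=\odot^k(\mathcal J/\mathcal J^2)$. The decomposition is multiplicative by the Leibniz rule, and it is compatible with changing $N$. Passing to the inverse limit splits $\mathcal A$.

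**Sufficiency.** For $k\ge1$, let $\mathcal D_k$ be the sheaf of degree $0$ derivations that map $\mathcal J^m$ into $\mathcal J^{m+k}$ for all $m\geq0$.

In a chart $(x,\xi)$, a derivation is determined by its values on the coordinates. Indeed, every germ at $p$ is a polynomial modulo any given power of the maximal ideal $\mathfrak m_p$. A derivation killing the coordinates therefore has values in $\bigcap_N\mathfrak m_p^N$ for every $p$, and so it vanishes.

It follows that $\mathcal D_k/\mathcal D_{k+1}$ is a vector bundle. A local basis consists of those $\xi^\mu\partial_{x^i}$ with $|\mu|=k$, and those $\xi^\nu\partial_{\xi^a}$ with $|\nu|=k+1$, that are nonzero and have degree $0$.

The sheaf $\mathcal E$ of Euler derivations is a torsor under $\mathcal D_1$, so $\mathcal E/\mathcal D_1$ has a global section. The obstruction to lifting a global section of $\mathcal E/\mathcal D_k$ to $\mathcal E/\mathcal D_{k+1}$ lies in $H^1(M,\mathcal D_k/\mathcal D_{k+1})=0$. We thus obtain a compatible sequence of lifts. In each chart their coefficients stabilize order by order, and the limit is a global Euler derivation.

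**Necessity.** Let $(c_{ij})$ be a Čech $1$-cocycle with values in $V$. Place $V^*\oplus\mathcal O^3$ in degree $(1,0,\dots,0)$, and let $\zeta_1,\zeta_2,\zeta_3$ be the basis of $\mathcal O^3$. On $\Lambda(V^*\oplus\mathcal O^3)$ consider the derivations
$$\delta_{ij}=\zeta_1\zeta_2\zeta_3\,\iota(c_{ij}),$$
where $\iota$ denotes contraction. Since $(\zeta_1\zeta_2\zeta_3)^2=0$, the maps $1+\delta_{ij}$ form a cocycle of algebra automorphisms. They define a supermanifold over $M$.

Suppose that it is split. A global Euler derivation has the form $E+d_i$ in the $i$-th chart. Here $E$ multiplies by the exterior degree, and $d_i$ raises that degree by at least $2$, by parity. We have
$$E+d_i=(1+\delta_{ij})(E+d_j)(1-\delta_{ij}).$$
Hence $d_i-d_j=-2\delta_{ij}$ modulo terms that raise the degree by at least $4$.

For $\alpha\in V^*$, let $v_i(\alpha)$ be the coefficient of $\zeta_1\zeta_2\zeta_3$ in $d_i\alpha$. This is $\mathcal O$-linear in $\alpha$, because $(d_if)\alpha$ has no such component. So $v_i$ is a section of $V$, and $v_i-v_j=-2c_{ij}$. Thus $(c_{ij})$ is a coboundary. ∎

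## 3. Curvature on $\Gamma\backslash G$

In Sections 3–5, $M=\Gamma\backslash G$ is as in Theorem 1(b). Repeated indices $a,b,k,l,m$ are summed.

Let $\kappa$ be the Killing form of the Lie algebra $\mathfrak g$. Choose a basis $e_a$ of a compact real form with $\kappa(e_a,e_b)=-\delta_{ab}$, and write $[e_a,e_b]=c_{abk}e_k$. The constants $c_{abk}$ are real and totally antisymmetric, and $c_{abk}c_{abl}=\delta_{kl}$.

The $e_a$ define left-invariant holomorphic vector fields, which descend to a frame $X_a$ on $M$. They satisfy
$$[X_a,X_b]=c_{abk}X_k,\qquad[\bar X_a,\bar X_b]=c_{abk}\bar X_k,\qquad[X_a,\bar X_b]=0.$$

Let $\omega$ be the Hermitian metric for which this frame is unitary. We integrate against its volume measure, normalized to have mass $1$. Since $G$ is unimodular, $\int X_af=\int\bar X_af=0$ for all $f$.

The operator $\Delta=X_a\bar X_a$ is the $\omega$-trace of $i\partial\bar\partial$. It is also a positive multiple of the Laplace–Beltrami operator. Since $\int\Delta f=0$ for all $f$, the metric $\omega$ is Gauduchon.

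**Lemma 4.** *Let $\Psi$ be a closed $(p,p)$-current on $M$. For $x_i,y_i\in\mathfrak g$ put*
$$I(x_1,\dots,x_p;y_1,\dots,y_p)=\int\Psi(x_1,\dots,x_p,\bar y_1,\dots,\bar y_p).$$
*If $p=1$, then $I=0$. If $p=2$, then for fixed $y_1,y_2$ the value $I$ is a linear function of $[x_1,x_2]$.*

*Proof.* Integrate Cartan's formula for $d\Psi(x_0,\dots,x_p,\bar y_1,\dots,\bar y_p)=0$. The derivative terms integrate to zero. The mixed brackets vanish, and the terms containing $[\bar y_i,\bar y_j]$ vanish by type. What remains says that $I(\,\cdot\,;y)$ is a Lie algebra $p$-cocycle. Now use $H^1(\mathfrak g,\mathbb C)=H^2(\mathfrak g,\mathbb C)=0$. ∎

Applied to Chern forms, the case $p=1$ shows that all line bundles have degree $0$. Hence **every vector bundle on $M$ is semistable of degree $0$**.

**Lemma 5.** *Every proper analytic subset of $M$ has codimension at least $3$.*

*Proof.* Suppose that $Z$ is irreducible of codimension $p\in\{1,2\}$. Apply Lemma 4 to its current of integration. For $t\in\Lambda^p\mathfrak g$, the number $I(t;t)$ is a fixed nonzero multiple of $\int_Z|\nu_z(t)|^2$. Here $\nu_z$ is a unit generator of the top exterior power of the conormal space at a regular point $z$. For $p=1$ this contradicts $I=0$.

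For $p=2$, it shows that almost every $\nu_z$ vanishes on the kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$. So $\nu_z(x,y)=\kappa([w,x],y)$ for some $w\neq0$. Since $\nu_z$ is decomposable, $\operatorname{ad}w$ has rank $2$.

The set of $[w]\in\mathbb P(\mathfrak g)$ with $\operatorname{rank}\operatorname{ad}w\le2$ is therefore nonempty, closed and $G$-invariant. By Borel's fixed point theorem it contains a highest root vector $e_\theta$. Choose a simple root $\alpha$ with $(\theta,\alpha)>0$. Since the rank of $\mathfrak g$ is at least $2$, we have $\alpha\ne\theta$, so $\theta-\alpha$ is a root. Then $[e_\theta,\mathfrak g]$ contains nonzero vectors of the three weights $\theta$, $0$ and $\theta-\alpha$. This is a contradiction. ∎

For an array $f=(f_{ab})$ with entries in a vector space, define
$$(Pf)_{ab}=c_{abk}c_{lmk}f_{lm},\qquad f^\perp=f-Pf.$$
Thus $P$ is the orthogonal projection onto the arrays of the form $c_{abk}\varphi_k$.

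For a Hermitian holomorphic bundle with Chern connection $\nabla$ and curvature $F$, put $F_{ab}=F(X_a,\bar X_b)$. Then $F_{ab}^*=F_{ba}$, and $K=F_{aa}$ is the mean curvature $i\Lambda_\omega F$.

The next inequality is the central estimate. It is modelled on the Kobayashi–Lübke inequality and on the Bochner formulas of Matsushima type used in geometric superrigidity [MSY].

**Proposition 6.** *Every Hermitian holomorphic bundle on $M$ satisfies*
$$\|F^\perp\|_{L^2}^2\le3\,\|K\|_{L^2}^2 .$$

*Proof.* Let $T=\operatorname{ad}e_k\otimes\operatorname{ad}e_k$, acting on $\mathfrak g\otimes\mathfrak g$. In components, $(Tf)_{al}=c_{abk}c_{lmk}f_{bm}$. This operator is self-adjoint and commutes with transposition. We need two facts about it.

First, *$2T=P$ on antisymmetric arrays*. To see this, contract the Jacobi identity
$$c_{abk}c_{lmk}+c_{blk}c_{amk}+c_{lak}c_{bmk}=0$$
with an antisymmetric array $f_{bm}$.

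Second, *$T\ge-1/3$*. Let $\rho$ be the half-sum of the positive roots, and use the inner product on weights induced by $\kappa$. The Casimir operator equals $(\theta,\theta+2\rho)=1$ on $\mathfrak g$, and it equals $2-2T$ on $\mathfrak g\otimes\mathfrak g$. Every highest weight $\lambda$ of $\mathfrak g\otimes\mathfrak g$ is dominant and at most $2\theta$. Hence
$$(\lambda,\lambda+2\rho)\le(2\theta,2\theta+2\rho)=2+2(\theta,\theta).$$
It follows that $T\ge-(\theta,\theta)=-1/(1+\langle\rho,\theta^\vee\rangle)$. The height $\langle\rho,\theta^\vee\rangle$ of the coroot $\theta^\vee$ is at least the rank of $\mathfrak g$, which is at least $2$. This proves the second fact.

Now apply Lemma 4 to the closed form $\operatorname{tr}(F\wedge F)$. It shows that
$$I_{ab,lm}=\int\operatorname{tr}(F_{al}F_{bm}-F_{am}F_{bl})$$
is fixed by $P$ acting on the indices $a,b$. Therefore $I_{ab,ab}=c_{abk}c_{lmk}I_{ab,lm}$. Write $F^+$ and $F^-$ for the symmetric and antisymmetric parts of the array $F$. The last identity becomes
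$$\|K\|^2-\|F\|^2=2\int\operatorname{tr}\big(F_{al}(TF)_{al}\big)=2\langle TF^+,F^+\rangle-2\langle TF^-,F^-\rangle .$$
By the two facts about $T$,
$$\|K\|^2=\langle(1+2T)F^+,F^+\rangle+\|(1-P)F^-\|^2\ge\tfrac13\|F^\perp\|^2 .\qquad∎$$

The component $PF$ is not controlled by this estimate. The next lemma shows that, when $F^\perp=0$, it can be removed by changing the connection.

**Lemma 7.** *Let $A_a$ be distributions on an open subset of $M$. Put $\Phi_{ab}=-\bar X_bA_a$ and $\varphi_k=c_{abk}\Phi_{ab}$. If $\Phi^\perp=0$, then each $A_a-\varphi_a$ is holomorphic.*

*Proof.* Put $A=A_ae_a$ and $\varphi=\varphi_ae_a$. The hypothesis is $\Phi_{ab}=c_{abk}\varphi_k$, which reads $\bar X_bA=-[e_b,\varphi]$. Applying $[\bar X_a,\bar X_b]=c_{abk}\bar X_k$ to $A$ gives
$$[e_a,\bar X_b\varphi]-[e_b,\bar X_a\varphi]=-[[e_a,e_b],\varphi].$$
Set $\psi_b=\bar X_b(\varphi-A)=\bar X_b\varphi+[e_b,\varphi]$. By the Jacobi identity, $[e_a,\psi_b]=[e_b,\psi_a]$.

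So $\kappa([e_a,\psi_b],e_k)$ is symmetric in $a,b$. By invariance of $\kappa$, it is antisymmetric in $a,k$. A tensor with both symmetries vanishes. Since $\mathfrak g$ has no centre, $\psi_b=0$. Finally, a distribution killed by $\bar\partial$ is holomorphic. ∎

## 4. Constructing holomorphic connections

A coherent subsheaf $S$ of a vector bundle $V$ is *saturated* if $V/S$ is torsion-free. In that case $S$ is reflexive.

**Proposition 8.** *Let $S\subset V$ be saturated of rank $r\geq1$. Suppose that $S$ has no coherent subsheaf of rank strictly between $0$ and $r$. Then $S$ is locally free and has a holomorphic connection.*

*Proof.* The sheaf $S$ is a subbundle on the complement $M^\circ$ of a proper analytic subset $Z$. Fix a metric $h_0$ on $V$. By Nie–Zhang there are metrics $h_j$, $j\geq1$, whose mean curvatures satisfy $|K_j|\le\varepsilon_j\le1$ with $\varepsilon_j\to0$. By Proposition 6, their curvatures satisfy
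$$\|(F^j)^\perp\|_{L^2(h_j)}\to0.\tag{1}$$
Multiplying $h_j$ by a positive constant does not affect these properties. We will obtain the connection from a limit of the metrics $h_j|_S$.

We use the following standard formulas. Let $s$ be a tuple of local holomorphic sections of a Hermitian bundle, viewed as a map from a trivial bundle. Let $H=s^*s$ be its Gram matrix and put $D_a=\nabla_{X_a}s$. Then
$$X_aH=s^*D_a,\qquad X_a\bar X_bH=D_b^*D_a-s^*F_{ab}s.\tag{2}$$
If $K\le C$ with $C\geq 0$, and $s\not\equiv0$, it follows that
$$\Delta|s|^2\ge|\nabla s|^2-C|s|^2,\qquad\Delta\log|s|^2\ge-C.\tag{3}$$
The second inequality holds in the sense of distributions. It follows by applying Cauchy–Schwarz to $\Delta\log(|s|^2+\eta)$ and letting $\eta\downarrow0$.

If the sections are pointwise independent and $B_a=H^{-1}X_aH$, then (2) also gives
$$\Delta\log\det H=\sum_a\big|(D_a-sB_a)H^{-1/2}\big|^2-\operatorname{tr}(H^{-1}s^*Ks).\tag{4}$$

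**Step 1: a nonzero limit.** Choose finitely many coordinate balls $U'_\alpha\Subset U_\alpha$ such that the $U'_\alpha$ cover $M$, and such that $S$ is generated near $\overline{U_\alpha}$ by a finite tuple $s^\alpha$. Rescale $h_j$ so that
$$\max_\alpha\sup_{U_\alpha}|s^\alpha|^2_{h_j}=1 .$$
Every local section of $S$ is then bounded on compact sets, uniformly in $j$. Integrating the first inequality of (3) against a cutoff function bounds its covariant derivative in $L^2_{\rm loc}(h_j)$. By (2), Gram matrices of local sections of $S$ are bounded in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$.

After passing to a subsequence, these Gram matrices converge almost everywhere and weakly in $W^{1,2}_{\rm loc}$. The limits define a measurable semipositive Hermitian form $h$ on $S|_{M^\circ}$.

Near each point of $\overline{U_\alpha}$, the tuple $s^\alpha$ is a holomorphic combination of some $s^\beta|_{U'_\beta}$. By compactness, and by the mean value inequality for nonnegative solutions of $\Delta v\ge-v$,
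$$1\le C\max_\beta\sup_{U'_\beta}|s^\beta|^2_{h_j}\le C'\sum_\beta\int_{U_\beta}|s^\beta|^2_{h_j}.$$
The constants do not depend on $j$. By dominated convergence, $h\ne0$ on a set of positive measure.

**Step 2: the limit is nondegenerate.** This step is a variant of an argument in [UY].

The line bundle $L=(\Lambda^rS)^{**}$ has degree $0$, so it has a metric of mean curvature zero. For a metric $g$ on $S|_{M^\circ}$, with Gram matrix $H_g$ in a local frame $s=(s_1,\dots,s_r)$, put
$$u(g)=\log\det H_g-\log|s_1\wedge\dots\wedge s_r|_L^2 .$$
This does not depend on the frame, and the second term is killed by $\Delta$. If $g$ is induced by a smooth metric on $V$, then $u(g)=\log|\sigma|^2$ for the canonical section $\sigma$ of $L^*\otimes\Lambda^rV$.

For $t>0$, embed $S$ diagonally in $(V,h_j)\oplus(V,th_0)$. The mean curvature of this direct sum is bounded independently of $j$ and $t$. By (3), there is a uniform constant $C$ such that $\Delta u(h_j+th_0)+C$ is a positive measure on $M$. Its total mass is $C$. Consequently
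$$\int_{M^\circ}\big(\Delta u(h_j+th_0)+C\big)\le C.\tag{5}$$

Let $H_j$ and $H_0$ be the Gram matrices of $h_j$ and $h_0$ in a frame $s$ of $S$. Put
$$N=H_j+tH_0,\qquad p=tN^{-1}H_0 .$$
Then $p$ is a well-defined $h_0$-self-adjoint endomorphism of $S|_{M^\circ}$, and $0<p\le1$.

At a given point, choose the frame so that $H_0=1$ and $dH_0=0$ there. At that point $\nabla^{h_0}s$ is $h_0$-orthogonal to $S$. Apply (4) to the diagonal frame $(s,s)$, with $B_a=N^{-1}X_aN$. In the first term, keep only the component along $S$ in the second summand $(V,th_0)$. This gives
$$\Delta\log\det N+C\ge t\sum_a|B_aN^{-1/2}|^2=|p^{-1/2}\bar\partial p|^2_{h_0}.$$
The equality holds because $(X_ap)p^{-1/2}=-t^{1/2}B_aN^{-1/2}$, and the adjoint of this matrix is $p^{-1/2}\bar X_ap$. By (5), $\bar\partial p=p^{1/2}w$, where $w$ is bounded in $L^2(M^\circ)$ uniformly in $j$ and $t$.

Let $j\to\infty$ and then $t\to0$. Then $p$ converges almost everywhere to the $h_0$-orthogonal projection $\pi$ onto $\ker h$. Choose a diagonal sequence along which $p\to\pi$ almost everywhere and $w\rightharpoonup w_\infty$ in $L^2$. Since $p^{1/2}\to\pi$ boundedly, we obtain $\bar\partial\pi=\pi w_\infty$.

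Let $q:V\to S$ be the $h_0$-orthogonal projection over $M^\circ$. Formulas (4) and (5), applied to $h_0$ alone, show that the second fundamental form of $S$ is square integrable. That is, $\bar\partial q\in L^2$. The orthogonal projection $\Pi=\pi q$ of $V$ therefore satisfies
$$\bar\partial\Pi=\pi(w_\infty q+\bar\partial q)\in L^2(M^\circ),\qquad(1-\Pi)\bar\partial\Pi=0 .$$
Since $\Pi$ is bounded and self-adjoint, and $Z$ has zero capacity, $\Pi$ lies in $W^{1,2}(M)$.

By Uhlenbeck–Yau, $\Pi$ defines a coherent subsheaf $S'\subset V$. It lies in $S$ generically, and hence everywhere, because $V/S$ is torsion-free. Its rank is less than $r$ by Step 1. By hypothesis its rank is then $0$. So $h$ is positive definite almost everywhere.

**Step 3: the determinant of the limit.** Put $u_j=u(h_j)$. By (3), $\Delta u_j+r\varepsilon_j$ is a positive measure of mass $r\varepsilon_j$. So the total variation of $\Delta u_j$ tends to $0$. The Green operator is bounded from measures to $L^1$, so $u_j-\int u_j\to0$ in $L^1$.

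On the other hand, $u_j\to u(h)$ almost everywhere, and this limit is finite by Step 2. Hence $u(h)$ is constant almost everywhere.

Let $H$ be the Gram matrix of $h$ in a local frame $s$ of $S|_{M^\circ}$. We have shown that $\det H$ is smooth and positive, and that
$$\Delta\log\det H=0.\tag{6}$$
By Cramer's rule, $H^{-1}$ lies in $L^\infty_{\rm loc}\cap W^{1,2}_{\rm loc}$, as $H$ does.

**Step 4: the curvature of the limit.** Put
$$A_a=H^{-1}X_aH\in L^2_{\rm loc},\qquad\Phi_{ab}=-\bar X_bA_a,$$
$$D^j_a=\nabla^{h_j}_{X_a}s,\qquad R^j_a=D^j_a-sA_a .$$
Adjoints of maps into $V$ are taken with respect to $h_j$.

Let $\chi$ be a test function. Multiply the second formula of (2) by $\chi H^{-1}$ and integrate by parts:
$$\int\chi H^{-1}s^*F^j_{ab}s=\int\chi H^{-1}(D_b^j)^*D_a^j+\int\bar X_b(\chi H^{-1})\,X_aH_j .$$
In the first integral on the right, substitute
$$(D^j_b)^*D^j_a=(R^j_b)^*R^j_a+A_b^*X_aH_j+(X_bH_j)^*A_a-A_b^*H_jA_a .$$
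We know that $X_aH_j\rightharpoonup HA_a$ in $L^2_{\rm loc}$, and that $H_j\to H$ boundedly almost everywhere. So the sum of the last three terms converges weakly in $L^1_{\rm loc}$ to $A_b^*HA_a$.

Since $\bar X_bH^{-1}=-H^{-1}A_b^*$, the second integral on the right converges to
$$\int(\bar X_b\chi)A_a-\int\chi H^{-1}A_b^*HA_a .$$
The quadratic terms cancel, and we obtain
$$\int\chi H^{-1}\big(s^*F^j_{ab}s-(R^j_b)^*R^j_a\big)\longrightarrow\langle\Phi_{ab},\chi\rangle.\tag{7}$$

Now take $\chi\ge0$, set $a=b$, sum, and take the trace. The right side vanishes by (6). The curvature term tends to $0$, because $K_j\to0$ uniformly and $s$ is uniformly bounded. Hence
$$\int\chi\operatorname{tr}\big(H^{-1}(R^j_a)^*R^j_a\big)\to0 .$$
Since $H$ is locally bounded, $R^j_a\to0$ in $L^2_{\rm loc}(h_j)$.

Returning to (7), we see that $H^{-1}s^*F^j_{ab}s\to\Phi_{ab}$ as distributions, for all $a,b$. Apply $1-P$ and use (1). This gives $\Phi^\perp=0$.

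**Step 5: the connection.** By Lemma 7, applied to each matrix entry, the matrices $A_a-\varphi_a$ are holomorphic. Under a holomorphic change of frame $s\mapsto sg$,
$$A_a\mapsto g^{-1}A_ag+g^{-1}X_ag,\qquad\varphi_a\mapsto g^{-1}\varphi_ag .$$
So these matrices define a holomorphic connection on $S|_{M^\circ}$.

The sheaf $S$ is reflexive and $Z$ has codimension at least $2$. Thus the covariant derivative of any local section extends across $Z$, and the connection extends to $M$. A coherent sheaf with a holomorphic connection on a complex manifold is locally free. ∎

## 5. Proofs of Theorems 2 and 1

The first assertion of the next lemma is due to Biswas [Bi]. The reduction of sheaf cohomology to the cohomology of $\Gamma$ follows an idea of Akhiezer [Ak].

**Lemma 9.** *If a vector bundle $W$ on $M$ has a holomorphic connection, then it has a flat one, and $H^1(M,W)=0$.*

*Proof.* Consider the pairs $(x,D)$, where $x\in\mathfrak g$ and $D:W\to W$ is a $\mathbb C$-linear sheaf map satisfying $D(fw)=x(f)w+fDw$. Since $W$ has a connection, these pairs form a Lie algebra extension of $\mathfrak g$ by the finite-dimensional algebra $H^0(M,\operatorname{End}W)$. By Levi's theorem the extension splits. A splitting is a flat holomorphic connection.

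Let $\tau$ be its monodromy representation of $\pi_1(M)=\Gamma$. The holomorphic de Rham complex $\Lambda^\bullet\mathfrak g^*\otimes W$ resolves the corresponding local system. It is also the Chevalley–Eilenberg complex of the sheaf of $\mathfrak g$-modules $W$. So its hypercohomology spectral sequence has $E_2^{pq}=H^p(\mathfrak g,H^q(M,W))$. This gives an exact sequence
$$H^1(\mathfrak g,H^0(M,W))\to H^1(\Gamma,\tau)\to H^1(M,W)^{\mathfrak g}\to H^2(\mathfrak g,H^0(M,W)).$$
The outer terms vanish by Whitehead's lemmas. Thus
$$H^1(M,W)^{\mathfrak g}\cong H^1(\Gamma,\tau).\tag{8}$$
By Margulis's theorem, $H^1(M,W)^{\mathfrak g}=0$ for every flat bundle $W$.

Let $U$ be the finite-dimensional $\mathfrak g$-module dual to $H^1(M,W)$. The tensor product action of $\mathfrak g$ is a flat connection on $W\otimes_{\mathbb C}U$. Therefore
$$0=H^1(M,W\otimes U)^{\mathfrak g}=\operatorname{End}_{\mathfrak g}H^1(M,W).$$
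The right side contains the identity, so $H^1(M,W)=0$. ∎

**Proof of Theorem 2.** We show by induction on the rank that every saturated subsheaf $R$ of any vector bundle $V$ is locally free and has a holomorphic connection. Taking $R=V$ and applying Lemma 9 then proves the theorem.

If $R$ has no subsheaf of intermediate rank, Proposition 8 applies. Otherwise choose a saturated subsheaf $S\subset R$ of rank $k$, with $0<k<\operatorname{rank}R$. The wedge product defines a map
$$R\to(\det S)^*\otimes\Lambda^{k+1}V .$$
Let $Q$ be the saturation of its image. Outside a proper analytic subset $Z$, there is an exact sequence of vector bundles
$$0\to S\to R\to Q\to0 .$$

By induction, $S$ and $Q$ are vector bundles on all of $M$ and have holomorphic connections. By Lemma 5, $Z$ has codimension at least $3$. Scheja's theorem and Lemma 9 give
$$H^1(M\setminus Z,Q^*\otimes S)=H^1(M,Q^*\otimes S)=0 .$$
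So $R\cong S\oplus Q$ outside $Z$. Both sheaves are reflexive, so the isomorphism extends to $M$. This completes the induction. ∎

**Proof of Theorem 1.** By Theorem 3(1), it suffices to show that $H^1(M,V)=0$ for every vector bundle $V$.

In case (a), smooth manifolds have partitions of unity. For Stein and real-analytic manifolds the vanishing is Theorem B; in the real-analytic case this is due to Cartan and Grauert.

Case (b) is Theorem 2. That theorem also gives a flat holomorphic connection on each homogeneous component of $\mathcal J/\mathcal J^2$. Taking parallel frames as the coordinates $\xi$ gives constant transition matrices.

In case (c), let $f:M\to Y$ be the submersion. By Theorem 2, the restriction of $V$ to each fibre has vanishing $H^1$. Grauert's direct image and base change theorems show that $f_*V$ is coherent and that $R^1f_*V=0$. Since $Y$ is Stein, $H^1(M,V)=H^1(Y,f_*V)=0$. ∎

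## 6. Sharpness

**Proof of Theorem 3(2).** Let $\Gamma\subset SL_2(\mathbb C)$ be discrete and cocompact. By Selberg's lemma, a subgroup of finite index is the fundamental group of a closed hyperbolic $3$-manifold. Agol [Ag] proved that every such manifold has a finite cover with positive first Betti number. So there is a subgroup $\Gamma'\subset\Gamma$ of finite index with $H^1(\Gamma',\mathbb C)\neq0$.

The proof of (8) did not use the rank hypothesis. Hence $H^1(M',\mathcal O)\ne0$ for $M'=\Gamma'\backslash SL_2(\mathbb C)$. The direct image of $\mathcal O$ under the finite covering $M'\to\Gamma\backslash SL_2(\mathbb C)$ is then a vector bundle with nonzero $H^1$.

On a compact Kähler manifold of positive dimension, the Kähler class is a nonzero element of $H^1(M,\Omega^1)$. In both cases Theorem 3(1) applies. ∎

**Proof of Theorem 3(3).** Stein manifolds are splitting bases by Theorem 1. Conversely, let $M$ be a splitting base. By Theorem 3(1), all short exact sequences of vector bundles on $M$ split.

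Suppose first that $M\subset\mathbb P^N$ is locally closed. A retraction of $\mathcal O(-1)\to\mathcal O^{N+1}$ gives a holomorphic matrix-valued function $e$ on $M$, such that $e(x)$ is a projection onto the line $x$. So $e$ is a homeomorphism onto its image, and holomorphic functions separate points.

Let $(x_k)$ be a sequence with no accumulation point in $M$. Either $e(x_k)$ is unbounded, or a subsequence converges to a matrix $z\notin e(M)$. In the second case, the entries $f_i$ of $e-z$ have no common zero. Splitting the surjection onto $\mathcal O$ that they define gives holomorphic functions $g_i$ with $\sum g_if_i=1$. Some $g_i$ is then unbounded on $(x_k)$. Thus $M$ is holomorphically convex, and hence Stein.

Now suppose that $\dim M\le2$. Noncompact curves are Stein, and compact curves are Kähler. A compact surface with $H^1(M,\mathcal O)=0$ has $b_1=0$ and is therefore Kähler [BHPV, Ch. IV]. By part (2), only noncompact surfaces remain. For these, $H^2(M,\mathcal O)=0$ by Malgrange's theorem.

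Let $Z$ be a closed discrete subset of such a surface. We use Serre's construction. Since $H^2(M,\mathcal O)=0$, the map
$$\operatorname{Ext}^1(\mathcal I_Z,\mathcal O)\to H^0(M,\mathcal Ext^1(\mathcal I_Z,\mathcal O))$$
is onto. A class that generates every stalk gives an extension $0\to\mathcal O\to V\to\mathcal I_Z\to0$ with $V$ locally free. From $H^1(M,V)=H^2(M,\mathcal O)=0$ we get $H^1(M,\mathcal I_Z)=0$. So every function on $Z$ extends holomorphically to $M$. Since $Z$ was arbitrary, $M$ is holomorphically separable and holomorphically convex, hence Stein. ∎
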